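\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{xspace}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]

\newcommand{\sse}{\subseteq}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\bigOh}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\prob}{\texttt{IPP}\xspace}

\title{A Short Proof for Informative Path Planning\\ with Limited Adaptivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{informative path planning} (\prob), a robot travels among $n$ locations until its observations bring a submodular function to its maximum value $Q$. The observations are determined by one of $m$ scenarios, drawn from a known prior. Tan, Ghuge and Nagarajan showed that $k$ rounds of planning suffice to come within a factor $\bigOh(\log^{2+\epsilon}(n)\cdot m^{1/k}\cdot(\log m+k\log Q))$ of the best fully adaptive solution. We give a short proof of this theorem in two independent steps. A greedy decision tree is near-optimal, by a maximal inequality for conditional medians. Sorting the nodes of such a tree lets the robot execute it in $k$ rounds, at a loss of $m^{1/k}$ in every scenario. The proof also improves the guarantee, replacing $k\log Q$ by $\log Q$.
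\end{abstract}

\section{Introduction}

\emph{Informative path planning} (\prob) asks for a short route along which a robot learns enough about an unknown environment. A typical example is a drone looking for a missing person \cite{LHL16}. Each sensor reading rules out some of the places where the person could be, and the number of places ruled out is a submodular function of the readings.

The best routes are adaptive, and may change after every reading. Replanning is expensive, however, so Tan, Ghuge and Nagarajan \cite{TGN} studied robots that plan only $k$ times. Their main theorem bounds the extra travel that this restriction causes. Its proof deals with two difficulties at once: competing with an unknown optimal policy, and committing to a route before seeing the readings. This paper shows that each difficulty has a short solution when it is treated alone. The contributions are as follows.

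\begin{enumerate}
\item We show that any decision tree whose nodes are tours can be executed in $k$ rounds at a bounded loss. This step involves no probability, no submodularity and no optimal solution.
\item We analyze a greedy construction of such a tree in about a page. This step involves no rounds.
\item Together, the two steps prove the main theorem of \cite{TGN} with a better dependence on $k$.
\end{enumerate}

\subsection{Definitions}\label{sec:defn}

We use the model of \cite{TGN}. There is a set $X$ of $n$ locations, a start point $r$, and a metric $d$ on $X\cup\{r\}$. A \emph{tour} $T$ begins and ends at $r$. We write $d(T)$ for its length, and also use $T$ for its set of locations.

There is a set $M$ of $m$ \emph{scenarios}. Scenario $\omega$ has a known probability $p_\omega>0$ and assigns a known observation $\omega(v)\in O$ to each location $v$. One scenario $\omega$ is drawn and hidden from the robot, which learns $\omega(v)$ by visiting $v$. For $S\sse X$, let $\psi_\omega(S)=\{(v,\omega(v)):v\in S\}$. Scenarios $\omega$ and $\theta$ \emph{agree on} $S$ if $\psi_\omega(S)=\psi_\theta(S)$.

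We have value-oracle access to a monotone submodular function $f:2^{X\times O}\to\mathbb{Z}_+$ with maximum value $Q>f(\emptyset)$, and $f(\psi_\omega(X))=Q$ for every $\omega$. The robot must \emph{cover} $f$, that is, travel a tour $T$ with $f(\psi_\omega(T))=Q$. The objective is the expected length of this tour.

A \emph{fully adaptive} solution is a decision tree that visits one location at each internal node and branches on the observation. Fix an optimal one. Let $T^*_\omega$ be its tour under scenario $\omega$, and put
\[
c(\omega)=d(T^*_\omega),\qquad \OPT=\E[c].
\]

\begin{definition}[\cite{TGN}]\label{def:rounds}
A \textbf{$k$-round} solution has at most $k$ rounds. At the start of a round, it uses the observations made so far to fix a tour of the unvisited locations. It then follows this tour until a stopping rule, which may depend on all observations, ends the round.
\end{definition}

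We charge our robot for returning to $r$ at the end of every round.

\subsection{Results and Techniques}

\begin{theorem}\label{thm:main}
For every integer $k\ge1$ and constant $\epsilon>0$, \prob has a polynomial-time $k$-round algorithm whose expected cost is at most
\[
8\rho\cdot m^{1/k}\cdot\bigl(1+\ln(mQ)\bigr)\cdot\OPT,\qquad\text{where }\rho=\bigOh(\log^{2+\epsilon}n).
\]
\end{theorem}

Since $\log(mQ)\le\log m+k\log Q$, this implies the ratio $\bigOh(\log^{2+\epsilon}(n)\cdot m^{1/k}\cdot(\log m+k\log Q))$ of \cite[Theorem 1.1]{TGN}. (As usual, logarithms inside $\bigOh(\cdot)$ are read as at least $1$.) It also attains in $k$ rounds the ratio for which \cite[Theorem A.1]{TGN} needs $2k$. The only outside result in the proof is a subroutine for a non-stochastic routing problem (Theorem~\ref{thm:rso}). It supplies the factor $\rho$, and it is a black box in \cite{TGN} as well.

The proof in \cite{TGN} solves a partial covering problem in each round, and compares each round with the optimum separately. The comparison cuts time into phases, classifies sets of scenarios as good, okay or bad, and bounds the score of a phase from both sides. This gives a family of inequalities between the probabilities that the two policies are still running. The inequalities are summed and solved, and an induction over residual instances joins the rounds.

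We need none of these steps. The comparison with the optimum is made once, for a fully adaptive greedy tree. At each node, greedy pays at most $4\rho$ times the conditional median of $c$ per unit of progress. Each scenario makes at most $1+\ln(mQ)$ units of progress, and the largest median it meets has expectation at most $2\,\OPT$. The ratio of the tree is the product of these three factors.

A round then looks at the nodes below the current one that retain at least an $m^{-1/k}$ fraction of its scenarios. They lie on at most $m^{1/k}$ paths, and the robot interleaves these paths. Different rounds are charged to disjoint pieces of the true scenario's path, which is why no factor $k$ appears.

\subsection{Related Work}\label{sec:related}

The analysis in \cite{TGN} extends that of Ghuge, Gupta and Nagarajan \cite{GGN21} for scenario submodular cover, which is \prob on a star metric. We take two ideas from these papers: a round should end once the number of compatible scenarios has dropped by a factor $m^{1/k}$, and at most $m^{1/k}$ disjoint sets can stay above that threshold. Interleaving strategies by accumulated cost is the familiar round-robin device; see, for example, \cite{AHKU17}.

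A fully adaptive $\bigOh(\log^{2+\epsilon}(n)\log(mQ))$-approximation is due to Navidi, Kambadur and Nagarajan \cite{NKN20}. We reprove this bound and do not use their result. Like theirs, our greedy rule adds an information term to the relative coverage term of Azar and Gamzu \cite{AG11}. Our information term counts eliminated scenarios, as in the $8(1+\ln m)$-approximation for optimal decision tree by Zhuo and Nagarajan \cite{ZN25}. That paper is the closest earlier simplification. It treats neither metrics nor rounds, and like \cite{INZ12,NKN20,GGN21,TGN} it compares non-completion probabilities over time. Following a heavy path in the optimal tree is also a known idea. It is the ``stem'' of \cite{NKN20,GGN21,TGN,ZN25}, and the majority version used here appears in Szyfelbein's analysis of decision trees \cite{Szy26}.

Charging a price per unit of progress is the classical way to analyze greedy covering \cite{Chv79,Wol82}, and our bound on the largest median is the usual first-crossing proof of a maximal inequality. To our knowledge, the new points are the scenario-by-scenario reduction from $k$ rounds to a fully adaptive tree, and the use of conditional medians in place of the time-indexed analysis.

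\section{$k$-Round Algorithm for \prob}\label{sec:k-round}

This section proves Theorem~\ref{thm:main}. The two steps of the proof meet in the following object.

\begin{definition}[Tour tree]
A \emph{tour tree} is a finite rooted tree in which each node $u$ has a set $S_u\sse X$ of visited locations and a nonempty set $Z_u\sse M$ of scenarios that agree on $S_u$. The root has the pair $(\emptyset,M)$. Node $u$ is a leaf exactly when the common observations of $Z_u$ on $S_u$ cover $f$. An internal node $u$ carries a tour $T_u$, and has one child $(S_u\cup T_u,Z)$ for each class $Z$ of $Z_u$ under agreement on $T_u$.
\end{definition}

Thus, for any $\omega\in Z_u$, the set $Z_u$ consists of all scenarios that agree with $\omega$ on $S_u$. If neither of two nodes is an ancestor of the other, their scenario sets are disjoint. The nodes $u$ with $\omega\in Z_u$ form a root-to-leaf path, the \emph{path of $\omega$}. Let $C(\omega)$ be the total length of the tours on this path.

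We build a tour tree using the algorithm of Calinescu and Zelikovsky for \emph{ratio submodular orienteering}, in the form in which it is used in \cite[\S2]{TGN}.

\begin{theorem}[\cite{CZ05}]\label{thm:rso}
For every constant $\epsilon>0$, there is a polynomial-time algorithm with the following guarantee. Given a metric $d$ on $X\cup\{r\}$ and a value oracle for a monotone submodular $g:2^X\to\mathbb{Q}_+$ with $g(\emptyset)=0<g(X)$, it returns a tour $T$ with $g(T)>0$ whose ratio $d(T)/g(T)$ is at most $\rho=\bigOh(\log^{2+\epsilon}n)$ times the minimum over all such tours.
\end{theorem}

\begin{theorem}\label{thm:tree}
With at most $mn$ calls to this algorithm, one can build in polynomial time a tour tree with $\E[C]\le 8\rho\,(1+\ln(mQ))\cdot\OPT$.
\end{theorem}

We describe the construction now and bound its cost in \S\ref{sec:tree-proof}. It tracks the number of compatible scenarios and the amount of $f$ left to cover:
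\[
z_\omega(S)=|\{\theta\in M:\theta\text{ agrees with }\omega\text{ on }S\}|,\qquad q_\omega(S)=Q-f(\psi_\omega(S)).
\]
At an internal node $u$, the \emph{gain} of $T\sse X$ under $\omega\in Z_u$ is the sum of their relative decreases,
\begin{equation}\label{eq:gain}
\gamma_u(\omega,T)=\left(1-\frac{z_\omega(S_u\cup T)}{z_\omega(S_u)}\right)+\left(1-\frac{q_\omega(S_u\cup T)}{q_\omega(S_u)}\right).
\end{equation}
The expected gain is $g_u(T)=\E[\gamma_u(\omega,T)\mid\omega\in Z_u]$.

\begin{lemma}\label{lem:submod}
The function $g_u$ is monotone and submodular, with $g_u(\emptyset)=0<g_u(X)$.
\end{lemma}
\begin{proof}
Fix $\omega\in Z_u$. The first term of \eqref{eq:gain} is the fraction of $Z_u$ that differs from $\omega$ somewhere on $T$, which is a coverage function of $T$. The second is a positive multiple of $f(\psi_\omega(S_u\cup T))-f(\psi_\omega(S_u))$, and equals $1$ at $T=X$. Both are monotone, submodular and zero at $\emptyset$. Averaging over $\omega$ preserves these properties.
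\end{proof}

The \emph{greedy tree} is grown from the root. At each internal node $u$, let $T_u$ be the tour that Theorem~\ref{thm:rso} returns for $g_u$. As $g_u(T_u)>0$, this tour has a location outside $S_u$. So there are at most $n$ levels of internal nodes, and each level has at most $m$ nodes.

Algorithm~\ref{alg:rounds} executes a tour tree in rounds. Within a round, the robot travels the listed tours whether or not they lie on the path of the true scenario. The observations only decide when it stops.

\begin{algorithm}[ht]
\caption{Executing a tour tree in $k$ rounds}\label{alg:rounds}
\begin{algorithmic}[1]
\State $u\gets$ the root, $b\gets m^{1/k}$
\While{$u$ is not a leaf}\Comment{one round}
\State $\cL\gets$ the internal nodes $x$ in the subtree of $u$ (including $u$) with $|Z_x|\ge|Z_u|/b$
\State for $x\in\cL$, let $t(x)$ be the total length of the tours on the path from $u$ to $x$, inclusive
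\State list the tours $T_x$, $x\in\cL$, by nondecreasing $t(x)$, with ancestors first in case of a tie
\State $y\gets u$\Comment{$y$ follows the path of the true scenario}
\While{$y\in\cL$}
\State travel the next tour $T_x$ on the list
\State \textbf{if} $x=y$ \textbf{then} $y\gets$ the child of $y$ that matches the observations
\EndWhile
\State $u\gets y$
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:rounds}
For every tour tree and every scenario $\omega$, Algorithm~\ref{alg:rounds} covers $f$ in at most $k$ rounds and travels at most $m^{1/k}\cdot C(\omega)$.
\end{theorem}

\begin{proof}
Consider a round that starts at $u$. Scenario sets shrink along paths, so $\cL$ is a subtree rooted at $u$. Let $w$ be the last node of $\cL$ on the path of $\omega$. Ancestors are listed before descendants, so the round ends right after $T_w$, with $y$ at the next node of this path. That node is a leaf or has fewer than $|Z_u|/b$ scenarios. A round numbered $k+1$ would therefore start at a node with fewer than $m/b^k=1$ scenarios, which is impossible. So a leaf is reached, and $f$ is covered, within $k$ rounds.

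Every tour traveled in the round belongs to the subtree $\{x\in\cL:t(x)\le t(w)\}$. The leaves of this subtree have disjoint scenario sets inside $Z_u$, each of size at least $|Z_u|/b$, so there are at most $b$ of them. The subtree is the union of the paths from $u$ to these leaves, and the tours on each path have total length at most $t(w)$. Hence the round costs at most $b\cdot t(w)$. Over all rounds, the segments from $u$ to $w$ partition the internal nodes on the path of $\omega$. So the values $t(w)$ add up to $C(\omega)$.
\end{proof}

To match Definition~\ref{def:rounds} literally, concatenate the list of a round, shortcut all repeated or previously visited locations, and append the unvisited locations that are missing. This is done before the round starts. It loses no observations, and by the triangle inequality it adds no cost. Applying Theorem~\ref{thm:rounds} to the tree of Theorem~\ref{thm:tree} now gives Theorem~\ref{thm:main}.

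\subsection{Proving Theorem~\ref{thm:tree}}\label{sec:tree-proof}

Throughout, $u$ ranges over the internal nodes of the greedy tree. Let $\mu_u$ be the median of the optimal cost $c$ conditioned on $Z_u$:
\[
\mu_u=\min\bigl\{s:\ \pr(c\le s\mid Z_u)\ge\tfrac12\bigr\}.
\]
The key lemma says that this median bounds the price of a unit of gain.

\begin{lemma}\label{lem:price}
For every $u$, we have $d(T_u)\le4\rho\,\mu_u\cdot g_u(T_u)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Let $\mu^*(\omega)=\max\{\mu_u:\omega\in Z_u\}$ be the largest median on the path of $\omega$. By Lemma~\ref{lem:price},
\begin{align}
\E[C]=\sum_u\pr(Z_u)\,d(T_u)&\le4\rho\sum_u\mu_u\sum_{\omega\in Z_u}p_\omega\,\gamma_u(\omega,T_u)\notag\\
&\le4\rho\sum_{\omega\in M}p_\omega\,\mu^*(\omega)\sum_{u:\,\omega\in Z_u}\gamma_u(\omega,T_u).\label{eq:charge}
\end{align}

We first bound the inner sum. Along the path of $\omega$, the value $z_\omega$ starts at $m$ and stays at least $1$. The integer $q_\omega$ starts at no more than $Q$ and stays at least $1$ until the last step. Since $1-a'/a\le\ln a-\ln a'$ for $a,a'>0$, the first terms of \eqref{eq:gain} add up to at most $\ln m$. Likewise, the second terms add up to at most $\ln Q$ before the last step, which adds $1$. So the inner sum is at most $1+\ln(mQ)$.

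It remains to show that $\E[\mu^*]\le2\,\OPT$. Fix $s\ge0$, and let $U$ be the set of nodes $u$ with $\mu_u>s$ that have no proper ancestor with this property. The event $\{\mu^*>s\}$ is the disjoint union of the sets $Z_u$ for $u\in U$. For each of them, $\mu_u>s$ gives $\pr(c>s\mid Z_u)\ge\frac12$. Hence
\[
\pr(\mu^*>s)=\sum_{u\in U}\pr(Z_u)\le2\sum_{u\in U}\pr\bigl(Z_u\cap\{c>s\}\bigr)\le2\,\pr(c>s).
\]
Integrating over $s$ gives $\E[\mu^*]\le2\,\OPT$, and \eqref{eq:charge} yields $\E[C]\le8\rho\,(1+\ln(mQ))\cdot\OPT$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:price}]
By the choice of $T_u$, it suffices to exhibit a tour $T$ with $d(T)\le\mu_u$ and $g_u(T)\ge\frac14$.

Call a node of the optimal decision tree \emph{heavy} if more than $|Z_u|/2$ scenarios of $Z_u$ reach it. The root is heavy, the parent of a heavy node is heavy, and no two siblings are both heavy. So the heavy nodes form a path from the root. For $\omega\in Z_u$, let $P_\omega\sse T^*_\omega$ be the set of locations that the optimal solution visits at heavy nodes under $\omega$. These sets come from prefixes of one path, so they are nested.

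We claim that $\gamma_u(\omega,P_\omega)\ge\frac12$. Both terms of \eqref{eq:gain} are nonnegative. If $\omega$ reaches only heavy nodes, then $P_\omega=T^*_\omega$ covers $f$ under $\omega$, and the second term is $1$. Otherwise, let $x$ be the first non-heavy node that $\omega$ reaches. Every scenario of $Z_u$ that agrees with $\omega$ on $P_\omega$ also reaches $x$. There are at most $|Z_u|/2$ such scenarios, so the first term is at least $\frac12$.

Now let $A=\{\omega\in Z_u:c(\omega)\le\mu_u\}$, so that $\pr(A\mid Z_u)\ge\frac12$. Choose $\theta\in A$ with $P_\theta$ largest, and take $T=T^*_\theta$. Then $d(T)=c(\theta)\le\mu_u$, and $T\supseteq P_\theta\supseteq P_\omega$ for every $\omega\in A$. The claim and monotonicity of the gain give $g_u(T)\ge\frac12\,\pr(A\mid Z_u)\ge\frac14$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Improved Bound for Hypothesis Identification}\label{sec:ident}

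In the special case of hypothesis identification, the robot must determine the true scenario. Here $f$ counts the eliminated scenarios and $Q=m-1$, so $q_\omega=z_\omega-1$. The expected gain becomes
\[
g_u(T)=\left(\frac1{|Z_u|}+\frac1{|Z_u|-1}\right)\sum_{\omega,\theta\in Z_u}\frac{p_\omega}{\pr(Z_u)}\cdot\mathbf{1}\bigl[\omega(v)\ne\theta(v)\text{ for some }v\in T\bigr].
\]
This is the total weight of the groups $\{v:\omega(v)\ne\theta(v)\}$ that $T$ meets. Minimizing $d(T)/g_u(T)$ is therefore a \emph{ratio group Steiner} problem, and Theorem~\ref{thm:main} holds with $\rho$ equal to any approximation ratio for that problem. The known ratio $\bigOh(\log^2n)$ (see \cite{CCGG98}, and \cite[Theorem 3.1]{TGN} for a randomized algorithm) gives a $k$-round guarantee of $\bigOh(\log^2(n)\cdot m^{1/k}\cdot\log m)$. This saves a factor $k$ over \cite[Theorem 1.2]{TGN}.

\section{Conclusion}

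The trade-off for \prob is a product of two unrelated losses. The factor $\bigOh(\rho\log(mQ))$ pays for finding a good tour tree, and the factor $m^{1/k}$ pays for executing it in $k$ rounds.

On a star metric centered at $r$, the optimal solution is itself a tour tree. Theorem~\ref{thm:rounds} then shows that the best $k$-round solution costs at most $m^{1/k}\cdot\OPT$, with no logarithmic factor. The lower bound of \cite{GGN21} on this gap is $\Omega(m^{1/k}/(k^2\log m))$, and we do not know its exact order.

\end{document}
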